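\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\D}{\mathbb D}
\newcommand{\ov}{\overline}

\title{Transversality of pseudo-holomorphic discs\\
by means of a Gaussian weight}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

Abstract. We give short proofs of the transversality, immersion and
Banach manifold theorems of Sukhov and Tumanov for pseudo-holomorphic
discs. One estimate for a weighted Cauchy kernel takes the place of
Fredholm theory and unique continuation.
\bigskip

MSC: 32Q65, 32H02.

Key words: $J$-holomorphic disc, jet transversality, immersion,
Cauchy--Green integral, Gaussian weight.

\section{Introduction}

The theorems of Thom and Whitney put a smooth map in general position
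by a small perturbation. For holomorphic maps the perturbations cannot
be localized and have to be built globally. When the source is a Stein
manifold, this was done by Kaliman and Zaidenberg \cite{KZ} on
relatively compact subsets, and by Forstneri\v c \cite{Fo1} on the
whole source for suitably flexible targets. Sukhov and Tumanov
\cite{ST} treated discs in an arbitrary almost complex manifold. Our
purpose is to give a simpler proof of their three main theorems, in
full generality.

Throughout, $(M,J)$ is a $C^\infty$ almost complex manifold of complex
dimension $n$, and $\D$ is the unit disc in $\C$.

\begin{theorem}\label{Whitney}
Suppose $n\ge2$ and $m\ge0$. Let $\mathcal U$ be a neighborhood of a
disc $f_0$ in the space of $J$-holomorphic discs in $M$ of class
$C^m(\ov\D)$. Then a path in $\mathcal U$ joins $f_0$ to a
$J$-holomorphic immersion of class $C^\infty(\ov\D)$.
\end{theorem}

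For $n=2$, a local version is due to McDuff \cite{MD}. Theorem
\ref{Whitney} comes from a statement about jets. Write
$\zeta=\xi+i\eta$. A map $f$ is $J$-holomorphic if
\begin{equation}\label{CR}
f_\xi+J(f)f_\eta=0 .
\end{equation}
The $k$-jet of a smooth map at a point is called $J$-complex if the
left side of \eqref{CR} vanishes there to order $k$, that is, all its
derivatives of order less than $k$ are zero. The $J$-complex $k$-jets
at the points of an open or closed disc $D$ form a manifold
$J^k(D,M)$.

\begin{theorem}\label{Thom}
Suppose $0\le k<m$, and let $S\subset J^k(\ov\D,M)$ be a locally
closed real $C^\infty$ submanifold, possibly with boundary. Then every
$J$-holomorphic disc of class $C^m(\ov\D)$ is a limit in $C^m(\ov\D)$
of $J$-holomorphic discs $f$ whose jet extensions $j^kf$ are
transverse to $S$.
\end{theorem}

The problem is to find enough deformations of a disc that is not
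small. Ivashkovich and Rosay \cite{IR} showed how to move its center
and its direction there. In \cite{ST} all nearby discs are
parametrized by holomorphic functions, which gives the third theorem.
(For integrable $J$ see Forstneri\v c \cite{Fo2}.)

\begin{theorem}\label{Manifold}
Let $X$ be $C^{l,\alpha}(\ov\D)$ or $W^{l,p}(\D)$, where $l\ge1$,
$0<\alpha<1$, $2<p<\infty$. Then the $J$-holomorphic discs in $M$ of
class $X$ make up a $C^\infty$ Banach manifold, whose model is the
space of holomorphic maps $\D\to\C^n$ of class $X$.
\end{theorem}

The linearization of \eqref{CR} has the form $u_{\ov\zeta}+Bu=0$, and
the Cauchy--Green integral $T$ converts it to the operator $I+TB$.
This operator may have a kernel; see the example in \cite{BK}. In
\cite{ST} it is made invertible by a correction of finite rank.
Finding the correction takes Fredholm theory, a regularity argument
for the adjoint equation, a similarity principle and a boundary
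uniqueness theorem. The later papers \cite{BK,DK} rely on the same
construction.

We need none of these steps. We replace $T$ by another explicit right
inverse $T_\tau$ of $\partial_{\ov\zeta}$. For large $\tau$,
H\"older's inequality shows that $T_\tau B$ is a contraction in the
sup-norm with weight $e^{-\tau|\zeta|^2}$. Thus a geometric series
inverts $I+T_\tau B$, just as for small discs. Since the weight peaks
at the origin, the same estimate lets us prescribe the value of a
solution there. We also shorten the nonlinear part by using one chart
that works in all the classes $X$.

The kernel of $T_\tau$ is known: it is a special case of the weighted
kernels of Berndtsson and Andersson \cite{BA}; see also \cite{Boo} for
Fock spaces. Obtaining a contraction by an exponential change of norm
is Bielecki's device for ordinary differential equations \cite{Bi}.
Absorbing lower order terms by a weight is familiar from the $L^2$
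estimates of Carleman and H\"ormander. In that form it is used by Ji
and Yao \cite{JY}, following Ji and Zhu \cite{JZ}, for real-linear
Cauchy--Riemann operators on closed surfaces. From \cite{ST} we keep
the general plan: exponential coordinates, the inverse function
theorem, the factor $\zeta^j$ in the construction of jets, and Sard's
theorem for a finite-dimensional family.

\section{Function spaces and the Cauchy--Green integral}

Let $\Delta$ be an open disc of any radius centered at $0$. For
$l\ge1$, $0<\alpha<1$, $2<p<\infty$, let $(X,Y)$ be either of the
pairs
$$
\bigl(C^{l,\alpha}(\ov\Delta),\,C^{l-1,\alpha}(\ov\Delta)\bigr),
\qquad
\bigl(W^{l,p}(\Delta),\,W^{l-1,p}(\Delta)\bigr).
$$
We use the same letters for vector and matrix functions, and for maps
to $M$, which we embed in a Euclidean space. Banach spaces are
considered over $\R$, and smooth means $C^\infty$. With $dA$ the area
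element, put
$$
Th(\zeta)=\frac1\pi\int_\Delta\frac{h(\omega)}{\zeta-\omega}\,dA(\omega).
$$
We take for granted the following standard facts, which are also used
in \cite{ST}. See \cite{Ve,Pr} for (i), \cite{Pa} for (ii), and
\cite[Appendix B]{MS} for (iii).

\begin{proposition}\label{standard}
\begin{itemize}
\item[(i)] For $j\ge0$ the operator $T$ is bounded from
$C^{j,\alpha}$ to $C^{j+1,\alpha}$ and from $W^{j,p}$ to $W^{j+1,p}$,
and $(Th)_{\ov\zeta}=h$.
\item[(ii)] $W^{1,p}$ embeds in $C^{0,1-2/p}$. The spaces
$C^{j,\alpha}$ and $W^{j+1,p}$, $j\ge0$, are algebras, and
multiplication $X\times Y\to Y$ is bounded. For a smooth function $H$,
the map $g\mapsto H\circ g$ is smooth from its open domain in $X$ to
$X$.
\item[(iii)] A $W^{1,p}$ solution of \eqref{CR}, or of a linear system
$u_{\ov\zeta}+Bu=0$ with smooth coefficients, is smooth in the open
disc.
\end{itemize}
\end{proposition}

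For $\tau>0$ define
$$
T_\tau h(\zeta)=\frac1\pi\int_\Delta
\frac{e^{2\tau\ov\omega(\zeta-\omega)}}{\zeta-\omega}\,
h(\omega)\,dA(\omega),
\qquad
\|u\|_\tau=\max_{\ov\Delta}e^{-\tau|\zeta|^2}|u(\zeta)| .
$$
The norm $\|\cdot\|_\tau$ is equivalent to the usual one on
$C(\ov\Delta)$. The kernel of $T_\tau-T$ is
$(e^{2\tau\ov\omega(\zeta-\omega)}-1)/(\pi(\zeta-\omega))$, which is
smooth on $\C^2$ and entire in $\zeta$. Therefore \emph{Proposition
\ref{standard}(i) holds for $T_\tau$ as well}.

\section{Linear theory}

Let $B$ be a function on $\Delta$ whose values are $\R$-linear maps
$\C^n\to\C^n$. To the equation
\begin{equation}\label{linear}
u_{\ov\zeta}+Bu=0
\end{equation}
we attach the operator
$$
Pu=u+T_\tau(Bu).
$$
Since $(Pu)_{\ov\zeta}=u_{\ov\zeta}+Bu$, the function $u$ solves
\eqref{linear} exactly when $Pu$ is holomorphic.

\begin{theorem}\label{inverse}
Let $B\in L^p(\Delta)$, $2<p<\infty$. For all large $\tau$ the
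following hold.
\begin{itemize}
\item[(i)] $P$ is invertible on $C(\ov\Delta)$, and
$\|P^{-1}\phi-\phi\|_\tau\le\frac12\|\phi\|_\tau$.
\item[(ii)] If $B\in Y$, then $P$ is an automorphism of $X$.
\end{itemize}
\end{theorem}

\begin{proof}
(i) Put $K_\tau(z)=e^{-\tau|z|^2}/(\pi|z|)$ and $q=p/(p-1)$. The
identity
$$
2\operatorname{Re}\bigl(\ov\omega(\zeta-\omega)\bigr)
=|\zeta|^2-|\omega|^2-|\zeta-\omega|^2
$$
and H\"older's inequality give
\begin{align*}
e^{-\tau|\zeta|^2}|T_\tau(Bu)(\zeta)|
&\le\int_\Delta K_\tau(\zeta-\omega)\,|B(\omega)|\,
e^{-\tau|\omega|^2}|u(\omega)|\,dA(\omega)\\
&\le\|K_\tau\|_{L^q(\C)}\,\|B\|_{L^p(\Delta)}\,\|u\|_\tau .
\end{align*}
As $q<2$, we have $K_1\in L^q(\C)$, and by scaling
$$
\|K_\tau\|_{L^q(\C)}=\tau^{1/p-1/2}\|K_1\|_{L^q(\C)}\to0,
\qquad\tau\to\infty .
$$
The function $T_\tau(Bu)$ belongs to $W^{1,p}$ and so is continuous.
Hence, for large $\tau$, the operator $T_\tau B$ acts on
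$(C(\ov\Delta),\|\cdot\|_\tau)$ with norm at most $1/3$. Then
$P^{-1}=\sum_{j\ge0}(-T_\tau B)^j$, and the norm of $P^{-1}-I$ is at
most $1/2$.

(ii) The operator $P$ is bounded on $X$ and is injective by (i). By
the open mapping theorem, it suffices to show that for $\phi\in X$ the
continuous solution of
$$
u=\phi-T_\tau(Bu)
$$
lies in $X$. In the Sobolev case $Bu\in L^p$, so $u\in W^{1,p}$. In
the H\"older case $Bu$ is bounded, so $T_\tau(Bu)\in W^{1,r}$ for all
finite $r$, and $u\in C^{0,\alpha}$. From here on, whenever $u$ is in
$W^{j,p}$ or $C^{j,\alpha}$ respectively, with $j<l$, the product $Bu$
is in the same space, and the equation gives $u$ one more derivative.
Thus $u\in X$.
\end{proof}

\section{The manifold of discs}\label{charts}

Let $f_0:\ov\Delta\to M$ be a $J$-holomorphic map of class $X$. We
first write \eqref{CR} in coordinates centered along $f_0$.

Consider the complex vector bundle over $\C\times M$ with fiber
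$(T_xM,J)$ at $(\zeta,x)$. The graph of $f_0$ is homeomorphic to
$\ov\Delta$, so the bundle has a continuous frame over it. Extend the
frame continuously and approximate it by smooth sections. This gives
complex linear isomorphisms $e(\zeta,x):\C^n\to T_xM$ depending
smoothly on $(\zeta,x)$ near the graph. Fix a Riemannian metric on $M$
and put
\begin{equation}\label{chart}
E(\zeta,z)=\exp_{f_0(\zeta)}\bigl(e(\zeta,f_0(\zeta))z\bigr),
\qquad f(\zeta)=E(\zeta,g(\zeta)).
\end{equation}
On a small ball $|z|<\rho$, independent of $\zeta$, each
$E(\zeta,\cdot)$ is a diffeomorphism onto a neighborhood of
$f_0(\zeta)$. This map and its inverse depend smoothly on the pair
$(\zeta,f_0(\zeta))$. By Proposition \ref{standard}(ii), $f\mapsto g$
is therefore a chart near $f_0$ on the space of all maps
$\ov\Delta\to M$ of class $X$, and any two such charts are smoothly
compatible.

Let $L(\zeta,z)$ be the real differential of $E$ in $z$, and set
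$$
\hat J=L^{-1}J(E)L,\qquad
b=\tfrac12L^{-1}\bigl(E_\xi+J(E)E_\eta\bigr).
$$
We have $\hat J(\zeta,0)=i$ because $e$ is complex linear, and
$b(\zeta,0)=0$ because $f_0$ satisfies \eqref{CR}. By the chain rule,
\begin{equation}\label{chain}
f_\xi+J(f)f_\eta
=L(\zeta,g)\bigl(g_\xi+\hat J(\zeta,g)g_\eta+2b(\zeta,g)\bigr).
\end{equation}
So $f$ is $J$-holomorphic if and only if
\begin{equation}\label{nonlinear}
g_{\ov\zeta}+N(g)=0,\qquad
N(g):=\tfrac12\bigl(\hat J(\zeta,g)-i\bigr)g_\eta+b(\zeta,g).
\end{equation}
The expression $N(g)$ is affine in the first derivatives of $g$ and
$f_0$, and its coefficients are smooth functions of $(\zeta,f_0,g)$.
By Proposition \ref{standard}(ii), $N$ maps a neighborhood of $0\in X$
smoothly to $Y$. Its first term vanishes to second order at $g=0$.
Hence
$$
N(0)=0,\qquad N'(0)u=Bu,\qquad\text{where } B=d_zb(\cdot,0)\in Y .
$$

Choose $\tau$ for this $B$ by Theorem \ref{inverse}, and define
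$$
F(g)=g+T_\tau N(g).
$$

\begin{proposition}\label{param}
The map $F$ is a smooth diffeomorphism between neighborhoods of $0$ in
$X$, with $F(0)=0$ and $F'(0)=P$. A function $g$ near $0$ solves
\eqref{nonlinear} if and only if $F(g)$ is holomorphic.
\end{proposition}

\begin{proof}
The derivative $F'(0)=I+T_\tau B=P$ is invertible by Theorem
\ref{inverse}(ii), so the inverse function theorem applies. The last
assertion follows from $F(g)_{\ov\zeta}=g_{\ov\zeta}+N(g)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Manifold}]
Take $\Delta=\D$. By Proposition \ref{param}, $f\mapsto F(g)$ is a
smooth chart near $f_0$ on the manifold of all maps of class $X$. In
this chart the $J$-holomorphic discs are exactly the points of the
closed subspace of holomorphic functions. The restrictions of these
charts form the required atlas.
\end{proof}

\section{Jets of solutions}

We record jets by derivatives in the real direction $\xi$. For a
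$\C^n$-valued function $u$ put
$$
\sigma_\zeta(u)=\bigl(u(\zeta),\partial_\xi u(\zeta),\dots,
\partial_\xi^ku(\zeta)\bigr)\in(\C^n)^{k+1}.
$$

\begin{proposition}\label{jets}
Let $B$ be smooth on $\ov\Delta$, and let $k\ge0$. Then \eqref{linear}
has solutions $u_1,\dots,u_d\in C^\infty(\ov\Delta)$ such that
$\sigma_\zeta(u_1),\dots,\sigma_\zeta(u_d)$ span $(\C^n)^{k+1}$ over
$\R$ for every $\zeta\in\ov\Delta$.
\end{proposition}

\begin{proof}
Spanning is an open condition on $\zeta$, so by compactness it is
enough to achieve it at one given point of $\ov\Delta$. Extend $B$
smoothly to $\C$, and take an open disc $\Delta'\supset\ov\Delta$
centered at that point. After a translation the point is $0$.

Fix $0\le j\le k$ and put
$B_j(\zeta)v=\zeta^{-j}B(\zeta)(\zeta^jv)$ for $\zeta\ne0$. Since
$|B_j|=|B|$, Theorem \ref{inverse} applies to $B_j$ on $\Delta'$ with
$X=W^{1,p}$. Let $P_j$ be the resulting operator. For a constant
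$c\in\C^n$, the function $v=P_j^{-1}c\in W^{1,p}(\Delta')$ satisfies
$v_{\ov\zeta}+B_jv=0$ and
$$
|v(0)-c|\le\|v-c\|_\tau\le\tfrac12\|c\|_\tau=\tfrac12|c| .
$$
Thus the $\R$-linear map $c\mapsto v(0)$ is injective, hence onto
$\C^n$.

The function $u=\zeta^jv$ solves \eqref{linear} in $\Delta'$, so it is
smooth there by Proposition \ref{standard}(iii). As $v$ is continuous,
$u(\xi)=v(0)\xi^j+o(|\xi|^j)$ on the real axis. Hence
$$
\sigma_0(u)=(0,\dots,0,\,j!\,v(0),\,*,\dots,*),
$$
with $j$ zeros in front and with $v(0)$ arbitrary. For $j=0,\dots,k$
these vectors span $(\C^n)^{k+1}$, and we select finitely many that
do.
\end{proof}

\section{Transversality and immersions}

Suppose that the map $f_0$ of Section \ref{charts} is smooth on
$\ov\Delta$. Then so are $E$, $\hat J$, $b$ and $B$. We claim that
\begin{equation}\label{jetchart}
j^kf(\zeta)\mapsto(\zeta,\sigma_\zeta(g))
\end{equation}
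is a chart on $J^k(\Delta,M)$, defined on the jets with
$|g(\zeta)|<\rho$. Indeed, by \eqref{chain} and $\hat J^2=-I$, the jet
of $f$ is $J$-complex if and only if, at the point $\zeta$,
$$
\partial_\xi^\mu\partial_\eta^{\nu+1}g
=\partial_\xi^\mu\partial_\eta^\nu
\bigl[\hat J(\zeta,g)\bigl(g_\xi+2b(\zeta,g)\bigr)\bigr],
\qquad\mu+\nu<k .
$$
Every derivative of $g$ of order at most $k$ that involves $\eta$
occurs on the left exactly once. The derivatives of $g$ on the right
have order at most $k$ and involve $\eta$ at most $\nu$ times. By
induction on $\nu$, the $J$-complex jets form a smooth graph over the
variables $(\zeta,\sigma_\zeta(g))$, which proves the claim.

\begin{proof}[Proof of Theorem \ref{Thom}]
We prove a little more, for arbitrary $k,m\ge0$:

\smallskip
$(*)$ \emph{Let $\mathcal U$ be an open neighborhood of $f_0$ among
the $J$-holomorphic discs of class $C^m(\ov\D)$. Then a path in
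$\mathcal U$ joins $f_0$ to a disc $f\in C^\infty(\ov\D)$ with $j^kf$
transverse to $S$.}
\smallskip

The discs $\zeta\mapsto f_0(r\zeta)$, $0<r\le1$, depend continuously
on $r$ in $C^m(\ov\D)$. So we may assume that $f_0$ is smooth and
$J$-holomorphic on $\ov\Delta$, where $\Delta\supset\ov\D$. Apply
Section \ref{charts} with $X=C^{l,\alpha}(\ov\Delta)$, $l=m+k+3$, and
take $u_1,\dots,u_d$ from Proposition \ref{jets}. The functions
$Pu_\nu$ are holomorphic. By Proposition \ref{param}, for $s$ in a
small ball $U\subset\R^d$ about $0$, the formulas
$$
g_s=F^{-1}(s_1Pu_1+\dots+s_dPu_d),\qquad
f_s(\zeta)=E(\zeta,g_s(\zeta))
$$
define $J$-holomorphic maps $f_s$, which depend smoothly on $s$ in the
class $X$. At $s=0$ we have $\partial g_s/\partial s_\nu=u_\nu$.
Shrink $U$ so that $f_s|_{\ov\D}\in\mathcal U$ and the vectors
$\sigma_\zeta(\partial g_s/\partial s_\nu)$ span $(\C^n)^{k+1}$ for
all $s\in U$ and $\zeta\in\ov\Delta$. In the chart \eqref{jetchart},
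the map
$$
\Phi:\Delta\times U\to J^k(\Delta,M),\qquad
\Phi(\zeta,s)=j^kf_s(\zeta),
$$
is $(\zeta,\sigma_\zeta(g_s))$. Hence it is a submersion of class
$C^3$.

Let $S'$ be either the interior or the boundary of the manifold $S$.
Then $Z=\Phi^{-1}(S')$ is a $C^3$ manifold of dimension at most $d+2$.
Sard's theorem \cite{Sa} says that the critical values of a $C^r$ map
$Z\to\R^d$ have measure zero if $r>\max(0,\dim Z-d)$. So almost every
$s\in U$ is a regular value of the projection $Z\to U$, for both
choices of $S'$. Fix such an $s$. At each point $(\zeta,s)\in Z$, the
tangent spaces of $Z$ and $\Delta\times\{s\}$ together span that of
$\Delta\times U$. Applying the surjection $d\Phi$, we see that
$j^kf_s$ is transverse to $S'$. Thus $f=f_s|_{\ov\D}$ and the path
$t\mapsto f_{ts}|_{\ov\D}$, $0\le t\le1$, satisfy $(*)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Whitney}]
Apply $(*)$ with $k=1$ to the set $S\subset J^1(\ov\D,M)$ of jets with
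$f_\xi=0$. Its real codimension is $2n>2$, so a map of $\ov\D$
transverse to $S$ does not meet $S$. The resulting disc therefore has
$f_\xi\ne0$ everywhere on $\ov\D$. The vectors $f_\xi$ and
$f_\eta=Jf_\xi$ are then independent over $\R$, and $f$ is an
immersion.
\end{proof}

\end{document}
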